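\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Monodromy groups of germs of finite morphisms]
{On monodromy groups of germs of finite morphisms of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finite germ $(\C^n,o)\to(\C^n,o)$ has primitive monodromy
group and its degree is large compared with $n$, then either the socle of the
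group is a power of an alternating group, or the group is affine of degree
$p^m$ with $m\le n$. For germs of surfaces we prove that only finitely many
composition factors of monodromy groups are neither cyclic nor alternating.
The last statement fails in every dimension $n\ge 3$, where all the groups
$\mathrm{PSL}_n(\F_p)$ occur.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let us first fix the terminology. A {\it germ of cover} is a finite surjective
holomorphic map $F:(X,o')\to(Y,o)$ of normal complex-analytic germs. Let
$d=\deg F$ and let $B\subset Y$ be a divisor outside which $F$ is unramified.
The group $\pi_1(Y\setminus B)$ acts on a fibre of $F$, and its image
$G_F\subset\mathbb S_d$ is the {\it monodromy group} of $F$. It is also the
Galois group of the Galois closure of the corresponding extension of fields of
meromorphic germs.

The group $G_F$ is primitive if and only if $F$ is not a composition of two
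germs of covers of degree greater than one (the intermediate germ may be
singular). The {\it socle} of a primitive group is the product of its minimal
normal subgroups. It is either a power of a non-abelian simple group or a
vector space $\F_p^m$. In the second case the group is called {\it affine}; it
has degree $p^m$ and is contained in $\F_p^m\rtimes\mathrm{GL}_m(\F_p)$.

Monodromy groups of germs $(\C^2,o)\to(\C^2,o)$ were studied by Kulikov. In
\cite{Ku1} he classified the four-sheeted germs and constructed germs with
symmetric and alternating monodromy. In \cite{Ku2} (see also \cite{Ku3}) he
attached a rational Belyi function $f$ and an epimorphism $G_F\to G_f$ to each
germ $F$ whose branch curve has an $ADE$ singularity, and showed that all
rational Belyi functions arise. These results lead to the question of which
groups can occur when the branch divisor and the dimension are arbitrary.

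For rational functions this is the genus zero problem. Guralnick and Thompson
\cite{GT} conjectured that only finitely many composition factors of their
monodromy groups are neither cyclic nor alternating. After the work of many
authors, the proof was completed by Frohardt and Magaard \cite{FM}. The
primitive groups were listed by M\"uller \cite{Mu} for polynomials, and by
Neftin and Zieve \cite{NZ} for rational functions of large degree. For Galois
covers of germs one has the Jordan theorem for klt singularities \cite{BFMS}.
We know of no earlier result of this kind for arbitrary non-Galois germs.

The main result, proved in Section 4, is the following.

\begin{thm}\label{T1}
For each $n\ge2$ there is a number $d(n)$ with the following property. Let
$F:(\C^n,o)\to(\C^n,o)$ be a germ of cover such that $G_F$ is primitive and
$\deg F>d(n)$. Then either
\begin{itemize}
\item[$(i)$] the socle of $G_F$ is a power of an alternating group
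$\mathbb A_k$, $k\ge5$, or
\item[$(ii)$] $G_F$ is an affine group of degree $p^m$ with $m\le n$.
\end{itemize}
\end{thm}

In Section 5 we prove the local Guralnick--Thompson theorem for surfaces, with
no primitivity assumption.

\begin{thm}\label{T2}
There is a finite set $\mathcal E$ of simple groups with the following
property. If $F:(X,o')\to(Y,o)$ is a germ of cover and $X$ is a smooth surface
or a two-dimensional quotient singularity, then each composition factor of
$G_F$ is cyclic, alternating, or a member of $\mathcal E$. Moreover, all but
finitely many of the primitive affine groups among the $G_F$ are solvable.
\end{thm}

Theorem \ref{T2} contains the theorem on rational functions: if $f=P/Q$, where
$P$ and $Q$ are coprime binary forms of the same degree, then $G_f$ is a
quotient of the monodromy group of the germ $(P,Q)$. In Section 6 we show that
it does not extend to higher dimensions. Denote by
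$\mathrm{SL}^{\pm}_n(\F_p)$ the group of matrices of determinant $\pm1$.

\begin{thm}\label{T3}
For each $n\ge3$ and each prime $p$ there is a germ of cover
$F:(\C^n,o)\to(\C^n,o)$ of degree $p^n$ whose monodromy group is the primitive
group $\F_p^n\rtimes\mathrm{SL}^{\pm}_n(\F_p)$.
\end{thm}

In particular, the bound $m\le n$ in Theorem \ref{T1} is sharp. The proofs of
Theorems \ref{T1} and \ref{T2} use the classification of finite simple groups
and do not give $d(n)$ or $\mathcal E$ explicitly. For $n\ge3$ we do not
determine the composition factors of imprimitive groups, nor the quotient by
the socle in case $(i)$.

Theorem \ref{T1} comes from comparing two facts. Since the source is smooth,
the inertia group of a divisor of bounded discrepancy over $o$ is large
(Section 2). On the other hand, the branch divisor with suitable weights is
log canonical, and a bounded power of the inertia group of a log canonical
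place lies in an abelian normal subgroup of $G_F$ (Sections 3 and 4). The group
theory needed for this is in Section 1.

Several ideas are borrowed. Separating the elements with few fixed points from
those with a large eigenspace goes back to \cite{GT} and \cite{FM}. Averaging
the ramification divisor is taken from Fujino and Gongyo \cite{FG}. Section 3
builds on Koll\'ar's $\mathbb P^1$-links \cite[Section 4.4]{Ko} and on the use
of Mori fibre spaces by Koll\'ar and Xu \cite{KX}; the new difficulty is that
our covers are more ramified than the boundary permits. The germs in Theorem
\ref{T3} are analogues, for Looijenga's invariants of infinite Weyl groups
\cite{Lo}, of the Chebyshev maps of \cite{HW}, whose monodromy is computed in
\cite{Bo}.

For singularities of pairs we follow \cite{KM} and \cite{Ko}. The log
discrepancy of a divisor $E$ is denoted by $a_E(Y,\Delta)$, and $E$ is an
{\it lc place} if this number is zero. For an abelian group $A$, the subgroup
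of $L$-th powers is denoted by $A^L$.

\section{Fixed points of elements of primitive groups}

Let $G$ be a primitive group of degree $d$, and let $\varphi(g)$ be the
proportion of points fixed by $g\in G$. If the socle of $G$ is a power of
$\mathbb A_k$, $k\ge 5$, let $\ov G$ be the permutation group induced by $G$ on
the simple factors of the socle. Otherwise put $\ov G=G$. The image of $g$ in
$\ov G$ is denoted by $\ov g$.

\begin{prop}\label{P1}
There are a constant $c<1$ and a function $N(\delta,r)$, both independent of
$G$, such that
\begin{itemize}
\item[$(i)$] if $\ov g\ne1$, then $\varphi(g)\le c$;
\item[$(ii)$] if $\varphi(g_i)\ge\delta>0$ for $i=1,\dots,r$, then
$|\langle\ov g_1,\dots,\ov g_r\rangle|\le N(\delta,r)$.
\end{itemize}
\end{prop}

We use two character estimates. Let $T$ be a simple group of Lie type over
$\F_q$, let $\chi\neq1$ be an irreducible character of $T$, and let
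$1\ne y\in T$. By Gluck \cite{Gl}, there are absolute constants $c_0<1$ and
$C_0$ such that
\begin{equation}\label{gluck}
|\chi(y)|/\chi(1)\le\min(c_0,\,C_0/\sqrt q).
\end{equation}
We enlarge $c_0$ so that $c_0\ge1/2$ and the bound $c_0$ holds for the sporadic
groups too. If $T$ is classical, let $\nu(y)$ be the codimension of the largest
eigenspace of a lift of $y$ on the natural module over $\ov\F_q$. By
\cite[Theorem 1.2.1]{LST},
\begin{equation}\label{lst}
|\chi(y)|/\chi(1)\le q^{-\sqrt{\nu(y)}/481}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
Here ``bounded'' means bounded in terms of $\delta$ and $r$. We start with an
observation.

$(*)$ {\it Boundedly many invertible matrices $1+u_i$ over a field of bounded
order, with $u_i$ of bounded rank, generate a group of bounded order.}

Indeed, each element of the group is of the form $1+u$, where $u$ vanishes on
$\bigcap\ker u_i$ and has image in $\sum\operatorname{im}u_i$.

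Let $G$ be affine of degree $p^m$ and let $g\ne1$. Then $\varphi(g)\le1/p$. If
$\varphi(g)\ge\delta$, then $p\le1/\delta$, and the matrix of $g$ in
$\mathrm{GL}_{m+1}(\F_p)$ satisfies
$\operatorname{rk}(g-1)\le\log_p(1/\delta)$. So $(*)$ applies.

Now let the socle be $S=T_1\times\dots\times T_k$ with $T_i\simeq T$
non-abelian. It is transitive and has trivial centralizer. Let $x$ be a uniform
random element of $S$. The expected proportion of common fixed points of $g$
and $x^{-1}gx$ is $\varphi(g)^2$. Hence
\begin{equation}\label{comm}
\varphi(g)^2\le\mathbf E_x\,\varphi([g,x]).
\end{equation}
Choose an irreducible constituent $\chi=\chi_1\otimes\dots\otimes\chi_k$ of the
permutation character of $S$ at random, with probability proportional to the
dimension of its isotypic component. For $y=(y_i)\in S$ we have
\begin{equation}\label{char}
\varphi(y)=\mathbf E_\chi\prod_i\chi_i(y_i)/\chi_i(1).
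\end{equation}
For a non-empty set $J$ of indices, the normal subgroup $\prod_{i\in J}T_i$ of
$S$ acts faithfully on each of its orbits, and these have a common length
$d_J$. Thus $d_J\ge5$ and $d_J!\ge|T|^{|J|}$. The probability that $\chi_i=1$
for all $i\in J$ is $1/d_J$.

Call $T_i$ {\it active} if $g$ does not normalize it, or if $T$ is not
alternating and $g$ does not centralize it. There are active factors if
$\ov g\ne1$. Let $J$ be obtained from the set of active indices by removing one
index from each non-trivial cycle of $g$; at least half of them remain. The
coordinates $[g,x]_i$, $i\in J$, are independent. Such a coordinate is uniform
on $T_i$ if $g$ does not normalize $T_i$, and otherwise it is non-trivial with
probability at least $4/5$. For $\chi_i\ne1$, the mean of
$|\chi_i([g,x]_i)|/\chi_i(1)$ is therefore at most $1/2$ in the first case, by
orthogonality, and at most $c_1=(1+4c_0)/5$ in the second. By \eqref{comm} and
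\eqref{char},
$$\varphi(g)^2\le\mathbf E_\chi\,c_1^{\,|\{i\in J\,:\,\chi_i\ne1\}|}.$$
The right side is at most $(1+4c_1)/5<1$, which proves $(i)$. If $J$ is split
into non-empty parts $J_1,\dots,J_u$, the right side is also at most
$c_1^u+\sum_a1/d_{J_a}$. Hence an element with $\varphi(g)\ge\delta$ has
boundedly many active factors. This proves $(ii)$ if $T$ is alternating or has
bounded order.

It remains to treat groups $T$ of Lie type of sufficiently large order. By
\eqref{char}, for each $i$,
\begin{equation}\label{one}
\varphi(y)\le1/d_{\{i\}}+\max_{\chi_i\ne1}|\chi_i(y_i)|/\chi_i(1).
\end{equation}
Proper subgroups of $S$ have large index, so for $g\ne1$ the event $[g,x]=1$
has small probability. If $q$ is large, then \eqref{gluck}, \eqref{comm} and
\eqref{one} give $\varphi(g)<\delta$ for all $g\ne1$. So we may assume that $q$
is bounded and $T$ is classical of large dimension.

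Put $\nu(y)=\max_i\nu(y_i)$. This function on $S$ is subadditive and invariant
under inversion and under $G$. Let $\varphi(g)\ge\delta$. By \eqref{comm},
$\varphi([g,x])\ge\delta^2/2$ with probability at least $\delta^2/2$. By
\eqref{lst} and \eqref{one}, there is a bounded $C$ such that the symmetric set
$\{x:\nu([g,x])\le C\}$ has density at least $\delta^2/2$. This set therefore
generates $S$, and each element of $S$ is a product of at most $6/\delta^2$ of
its elements. Since $\nu([g,x])$ is subadditive in each of $g$ and $x$, it is
bounded for all $x\in S$. The same holds when $g$ is replaced by a word of
bounded length in $g_1,\dots,g_r$.

The group $H=\langle g_1,\dots,g_r\rangle$ centralizes all but boundedly many
factors, and $|\mathrm{Out}(T)|$ is bounded. So $H\cap S$ has bounded index in
$H$ and is generated by boundedly many words of bounded length. Let $h\in T$ be
a coordinate of one of them. For each $x\in T$ the number $\nu([h,x])$ is
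bounded, so the proportion of one-dimensional subspaces of the natural module
fixed by $[h,x]$ is bounded away from zero. The group $T$ has boundedly many
orbits on these subspaces, and
$$\mathbf E_x\,\chi([h,x])/\chi(1)=|\chi(h)/\chi(1)|^2$$
for every irreducible character $\chi$ of $T$. Hence $|\chi(h)|/\chi(1)$ is
bounded away from zero for some $\chi\ne1$, and $\nu(h)$ is bounded by
\eqref{lst}. The large eigenspace is unique, so it is defined over the ground
field, and we may scale the lift of $h$ to be the identity on it. By $(*)$,
the group $H\cap S$ has bounded order.
\end{proof}

\section{Log canonical pairs associated with germs of covers}

In this section $X$ and $Y$ are either both smooth of dimension $n$, or both
two-dimensional quotient singularities (then $n=2$). For $g\in\mathbb S_d$ put
$$\iota(g)=1-\frac{\text{number of cycles of }g}{d}.$$
Let $B_i$ be the components of the branch divisor of $F:X\to Y$, and let
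$g_i\in G_F$ be the monodromy of a small loop around $B_i$.

\begin{claim}\label{C1}
The pair $(Y,\sum\iota(g_i)B_i)$ is klt.
\end{claim}

\begin{proof}
The boundary is $\frac1dF_*R$, where $R$ is the ramification divisor. Let $E$
be a divisor over $Y$. Let $E_k$ be the divisors over $X$ lying above it, with
ramification indices $e_k$ and residue degrees $f_k$. Then
$a_{E_k}(X)=e_ka_E(Y)-\ord_{E_k}R$. Since $\sum e_kf_k=d$ and
$\sum f_k\ord_{E_k}R=\ord_EF_*R$, we get
$d\,a_E(Y,\frac1dF_*R)=\sum f_ka_{E_k}(X)>0$.
\end{proof}

\begin{claim}\label{C2}
Let $X$ and $Y$ be smooth and let $E$ be a divisor over $Y$ with centre $o$. If
an inertia group of $E$ in $G_F$ has order $k$, then
$\deg F\le(k\,a_E(Y))^n$.
\end{claim}

\begin{proof}
Extend $\ord_E$ to a valuation $v$ of the Galois closure. It takes values in
$\frac1k\Z$. Choose a basis $\psi_1,\dots,\psi_d\in\mathcal O_X$ of the field
of $X$ over the field of $Y$. Suppose that $\psi=\sum h_i\psi_i\in\m_X^t$ with
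$h_i\in\mathcal O_Y$. Every conjugate of $\psi$ has value at least $t/k$, so
Cramer's rule gives $v(h_i)\ge t/k-C$, where $C$ depends only on the basis and
on $v$. On a smooth germ the log canonical threshold of a function $h$ is at
least $1/\operatorname{mult}_oh$, whence
$v(h)\le a_E(Y)\operatorname{mult}_oh$. Thus $h_i\in\m_Y^{t'}$, where
$t'=\lceil(t/k-C)/a_E(Y)\rceil$. It follows that
$$d\cdot\dim\mathcal O_Y/\m_Y^{t'}\le\dim\mathcal O_X/\m_X^t .$$
Now let $t\to\infty$.
\end{proof}

\begin{prop}\label{P2}
Let $F_j:X_j\to Y_j$ be a sequence of germs of covers of fixed dimension with
primitive monodromy groups $G_j$. After passing to a subsequence, there are
$\delta>0$, a rational $\eps\in(0,\frac12]$, an integer $b\geq 1$, and lc pairs
$(Y_j,\Delta_j)$ with $b\Delta_j$ integral and effective, with the following
property. Let $P\subset Y_j$ be a prime divisor, $\theta$ its coefficient in
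$\Delta_j$, and $g\in G_j$ the monodromy around it. Then for some $m\ge1$
either
\begin{itemize}
\item[$(\alpha)$] $\ov g^{\,m}=1$ and $\theta\ge1-\frac1m$, or
\item[$(\beta)$] $\varphi(g^m)\ge\delta$ and $\theta=1-\frac{1-\eps}m$.
\end{itemize}
\end{prop}

\begin{proof}
A divisor with $\ov g=1$ gets the coefficient $0$ and satisfies $(\alpha)$ with
$m=1$. For the other divisors, $\iota(g)\ge(1-\varphi(g))/2\ge(1-c)/2$ by
Proposition \ref{P1}. By Claim \ref{C1}, the sum of the numbers $\iota(g)$ is
at most $n$ (in the singular case, pull the pair back to $\C^2$). So we may
assume that there is a fixed number of such divisors $B_{ij}\subset Y_j$. Let
$g_{ij}$ be their monodromies. By a diagonal argument we may assume that, for
all $i$ and $k$, the proportion of points lying in $k$-cycles of $g_{ij}$ has a
limit $p_i(k)$. Then
$$\iota_i:=\lim_j\iota(g_{ij})=1-\sum_kp_i(k)/k .$$

If all $p_i(k)$ vanish, put $\theta_i=1$. Then $(\alpha)$ holds with $m$ equal
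to the order of $\ov g_{ij}$. Otherwise let $m$ be the least integer with
$p_i(m)>0$, so that $\varphi(g_{ij}^m)\to p_i(m)$. If $p_i(m)=1$, then
$\ov g_{ij}^{\,m}=1$ for large $j$ by Proposition \ref{P1}, and we put
$\theta_i=1-1/m$. If $p_i(m)<1$, then $\iota_i>1-1/m$, and we put
$\theta_i=1-(1-\eps)/m$. For small enough $\eps$ and $\delta$, condition
$(\beta)$ holds in the last case, and $\theta_i\le\iota_i$ in all cases.

Put $\Delta_j=\sum_i\theta_iB_{ij}$. By Claim \ref{C1}, the lower limit of the
log canonical thresholds of the $\Delta_j$ is at least $1$. In fixed dimension,
the thresholds of divisors with coefficients in a finite set satisfy the
ascending chain condition (\cite{HMX}; see \cite{Fu} for analytic germs). Hence
$(Y_j,\Delta_j)$ is lc for large $j$.
\end{proof}

A {\it Koll\'ar component} over $o\in\C^n$ is a prime divisor $E=\pi^{-1}(o)$,
where $\pi:Y'\to\C^n$ is a projective birational morphism which is an
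isomorphism outside $o$, the pair $(Y',E)$ is plt, and $-E$ is $\Q$-Cartier and
$\pi$-ample.

\begin{prop}\label{P3}
Let $(\C^n,\Delta_j)$ be a sequence of pairs, lc at $o$, with all $b\Delta_j$
integral. After passing to a subsequence, there are $\Q$-divisors
$\Theta_j\ge\Delta_j$ and Koll\'ar components $E_j$ such that $(\C^n,\Theta_j)$
is lc at $o$, $E_j$ is an lc place of it, and $a_{E_j}(\C^n)$ does not depend
on $j$.
\end{prop}

\begin{proof}
Let $h_j$ be an equation of $b\Delta_j$. Let
$\mathfrak a\subset\Bbbk[[x_1,\dots,x_n]]$ be a generic limit of the ideals
$(h_j)$, where $\Bbbk\supset\C$ is algebraically closed. It is non-zero, since
$\operatorname{mult}_oh_j\le nb$. We use two properties of generic limits
(\cite{dFEM}; see also \cite[Section 3]{Ka}), which hold along a common
subsequence.
\begin{itemize}
\item A divisor over the closed point, together with a projective birational
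model which contains it and is an isomorphism outside that point, spreads out
to a family. It specializes to divisors $E_j$ with the same log discrepancy and
the same order on $\m$, and $\ord_{E_j}h_j$ equals its order on $\mathfrak a$.
\item If $\mathfrak a^{1/b}\m^t$ is lc, then so is $(h_j)^{1/b}\m^t$.
\end{itemize}
By the first property, $\mathfrak a^{1/b}$ is lc. Let $t\ge0$ be the largest
number for which $\mathfrak a^{1/b}\m^t$ is lc. It is rational, and this pair
has an lc place centred at the closed point. Hence, for large $u$, the
$\m$-primary $\Q$-ideal $(\mathfrak a+\m^u)^{1/b}\m^t$ has log canonical
threshold $1$. The threshold of an $\m$-primary ideal is computed by a Koll\'ar
component \cite[Proposition 2.10]{LX}, and this component is an lc place of
$\mathfrak a^{1/b}\m^t$. Spreading out a log resolution of its model, we see
that its general specializations $E_j$ are Koll\'ar components. It remains to
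put $\Theta_j=\Delta_j+tH_j$, where $H_j$ is the average of sufficiently many
general hyperplanes through $o$.
\end{proof}

\section{Inertia groups of log canonical places}

Let $\cK$ be the field of meromorphic germs at $o\in\C^n$, and let
$\wt\cK/\cK$ be a finite Galois extension with group $G$. Fix
$\eps\in(0,\frac12]$, an integer $N$, and a conjugation invariant subset
$\cT\subset G$ such that {\it every subgroup generated by at most $1/\eps$
elements of $\cT$ has order at most $N$}. Let $\cT_s$ be the union of the
subgroups generated by at most $s$ elements of $\cT$, so that $\cT_0=\{1\}$.
Put
$$M=(\lfloor N/\eps^2\rfloor!)^2 .$$

\begin{df}
Let $I\subset G$ be an abelian subgroup and let $g$ centralize $I$. We say that
$g$ has {\rm type} $(m,s)$ modulo $I$ if $g^m\in I\cT_s$. The {\rm weight} of
this type is
$$\theta(m,s)=1-\frac{1-s\eps}m .$$
\end{df}

An element may have several types. They depend only on the group
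$\langle I,g\rangle$. Every type other than $(1,0)$ has weight at least $\eps$.

\begin{claim}\label{C3}
Let $g_1,\dots,g_r$ have types $(m_i,s_i)\ne(1,0)$ modulo $I$, and let
$\sum\theta(m_i,s_i)\le1$. Put
$$c=g_1\cdots g_r,\qquad C=\langle I,c\rangle,\qquad
K=\langle I,g_1,\dots,g_r\rangle .$$
Then $r\le1/\eps$ and one of the following holds.
\begin{itemize}
\item[$(a)$] $r=2$, both types are $(2,0)$, and $|K:C|\le2$.
\item[$(b)$] The element $c$ has a type $(m,s)$ with $s\ge\sum s_i$ and
$\theta(m,s)=\sum\theta(m_i,s_i)$. If $r\ge2$, then $s\ge1$ and
$|K:I|\le N/\eps$.
\end{itemize}
Further, let $A\subset G$ be an abelian group which centralizes $I$ and
normalizes $K$. Suppose that $C\subset A$, or that $(b)$ holds with $r\ge2$.
Then $K$ normalizes $A^L$ for every $L$ divisible by $M$.
\end{claim}

\begin{proof}
The case $r=0$ is trivial. If two of the $m_i$ exceed $1$, then the weights
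force $r=2$ and both types to be $(2,0)$. The group $K/I$ is then generated by
two elements of order at most $2$, and $(a)$ holds.

Otherwise there is an index $j$ with $m_i=1$ for all $i\ne j$. Put $m=m_j$ and
$s=s_j+m\sum_{i\ne j}s_i$. The sum of the weights is $\theta(m,s)$, so
$s\le1/\eps$. Write $g_i^{m_i}\in Ih_i$ with $h_i\in\cT_{s_i}$. Let $H$ be
generated by $h_j$ and the elements $g_j^ah_ig_j^{-a}$ with $i\ne j$ and
$0\le a<m$. Then $H\subset\cT_s$ and $|H|\le N$. The group $IH$ is normal in
$K$, and the quotient is cyclic of order dividing $m$. Hence $c$ has type
$(m,s)$ and $|K:I|\le mN$. If $r\ge2$, then $m\le s\le1/\eps$. This proves
$(b)$.

For the last assertion, suppose first that $(a)$ holds or that $r\le1$. Then
$|K:C|\le2$, so $[A,K]\subset C\subset A$ and $K$ normalizes $A$. In the
remaining case put $e=\sqrt M$. For $a\in A$ the element $a^e$ acts trivially
on $K/I$ and on $I$. So $x\mapsto[a^e,x]$ is a homomorphism $K/I\to I$, and
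$[a^M,x]=[a^e,x]^e=1$ for all $x\in K$.
\end{proof}

Let $v$ be a valuation of $\wt\cK$, trivial on $\C$, with value group $\Z^j$,
$1\le j\le n$. Let $I\subset D\subset G$ be its inertia and decomposition
groups. Since the residue field contains $\C$, the group $I$ is central in $D$
and is generated by $j$ elements. Suppose that the residue field of $v|_{\cK}$
is the function field of a normal projective variety $Z$ of dimension $n-j$.
The normalization $\wt Z$ of $Z$ in the residue field of $v$ is a Galois cover
of $Z$ with group $D/I$.

For a prime divisor $\wt P$ on a birational model of $\wt Z$, let
$I_{\wt P}\subset D_{\wt P}$ be the preimages in $D$ of its inertia and
decomposition groups. They are the inertia and decomposition groups of the
composite of $v$ and $\ord_{\wt P}$. In particular, $I_{\wt P}$ is abelian and
$I_{\wt P}/I$ is cyclic.

\begin{df}\label{adm}
An lc pair $(Z,\Theta)$ with $\Theta\ge0$ and $K_Z+\Theta\sim_\Q0$ is
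{\rm admissible} if, for every prime divisor $P\subset Z$ and every $\wt P$
above it, a generator of $I_{\wt P}$ modulo $I$ has a type $(m,s)$ whose weight
is at most the coefficient of $P$ in $\Theta$. The divisor $P$ is {\rm slack}
if this coefficient is less than $1$ and such a type can be chosen with
$s\ge1$.
\end{df}

Divisors outside the support of $\Theta$ are then unramified. Admissibility is
preserved by crepant birational maps which extract only lc places. Let
$\cA_L(\wt Z)$ be the subgroup generated by $I^L$ and by the groups
$I_{\wt P}^L$, where $\wt P$ runs over the divisors lying above lc places of
$(Z,\Theta)$. It is normal in $D$ and depends only on the crepant birational
class of the pair.

Let $S$ be a component of $\lfloor\Theta\rfloor$. On a dlt modification,
adjunction gives an lc pair $(S,\Theta_S)$ with $K_S+\Theta_S\sim_\Q0$. If
$\omega$ is a rational $u$-canonical form with divisor $-u\Theta$, where $u$ is
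even, then its residue along $S$ has divisor $-u\Theta_S$. So the crepant class
of $(S,\Theta_S)$ does not depend on the model. For $\wt S$ above $S$ we thus
obtain a group $\cA_L(\wt S)\subset D_{\wt S}$, with $I_{\wt S}$ in the role of
$I$.

\begin{prop}\label{P4}
Let $(Z,\Theta)$ be admissible, $k=\dim Z$, and let $L$ be divisible by
$M^{2k}$.
\begin{itemize}
\item[$(i)$] $\cA_L(\wt Z)=\cA_L(\wt S)$ for every prime divisor $\wt S$ above
$\lfloor\Theta\rfloor$.
\item[$(ii)$] $\cA_L(\wt Z)=A^L$ for an abelian group $A$ which is generated by
$n$ elements and does not depend on $L$. Given $\wt S$ as in $(i)$, one can
choose $A$ so that $I_{\wt S}\subset A\subset D_{\wt S}$.
\item[$(iii)$] $\cA_L(\wt Z)\subset D_{\wt P}$ for every $\wt P$ above a slack
divisor.
\end{itemize}
\end{prop}

Before the proof we describe the cover in codimension two. Let $S$ be a
component of $\lfloor\Theta\rfloor$ such that $(Z,S)$ is plt, and let
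$Q\subset S$ be a prime divisor. Choose $\wt S$ above $S$ and a divisor $\wt Q$
above $Q$ on the normalization of $\wt S$. Let $\ov Q\subset\wt Z$ be its
image.

\begin{claim}\label{C4}
\begin{itemize}
\item[$(i)$] The pair $(S,\Theta_S)$ is admissible.
\item[$(ii)$] Suppose that $Q$ has coefficient less than $1$ in $\Theta_S$ and
lies on a slack divisor $P$. Then $Q$ is slack, and at most $N/\eps^2$ divisors
above $P$ contain $\ov Q$.
\item[$(iii)$] Suppose that Proposition \ref{P4} holds in dimension $k-1$. Let
$\wt S'$ be another divisor above $S$ containing $\ov Q$. Then
$\cA_L(\wt S')=\cA_L(\wt S)$ for $L$ divisible by $M^{2k-1}$.
\end{itemize}
\end{claim}

\begin{proof}
A transversal slice at a general point of $Q$ is a quotient $\C^2/\mu_l$, where
$\mu_l$ acts diagonally and freely outside the origin, and $S=\{y=0\}$. A small
disk $\{y=y_0\}$, $y_0\neq 0$, meets the other components of $\Theta$
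transversally. Let $\tau$ be the sum of the coefficients over the points of
intersection. The coefficient of $Q$ in $\Theta_S$ is $1-(1-\tau)/l$ (see
\cite[Sections 3.3 and 4.1]{Ko}), so $\tau\le1$.

Choose types as in Definition \ref{adm}, with $s\ge1$ for the divisor $P$ in
$(ii)$. Lift to $D$ the monodromies of a standard system of loops around these
points in the disk. Omit those of type $(1,0)$, which lie in $I$. The remaining
elements $g_1,\dots,g_r$ satisfy the hypotheses of Claim \ref{C3}, whose
notation we use. If $\tau<1$, then case $(b)$ holds.

The function $y^l$ fibres the complement of $\Theta$ in the slice over a
punctured disk. Hence the stabilizer in $D$ of a general point of $\ov Q$ is
$KI_{\wt Q}$, and $K$ is normal in it. Here $I_{\wt Q}$ comes from the boundary
torus. It contains $C$, and the $l$-th power of a suitable generator of
$I_{\wt Q}/I_{\wt S}$ is the class of $c$. It follows that $K$ is transitive on
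the divisors above $S$ containing $\ov Q$. Also, $K$ is generated by $I$ and
the inertia groups of the divisors which contain $\ov Q$ and do not lie above
$S$. So $D_{\wt Q}$ normalizes $K$.

$(i)$ If $\tau=1$, there is nothing to check at $Q$. If $\tau<1$, the generator
of $I_{\wt Q}$ has type $(lm,s)$ modulo $I_{\wt S}$, and
$$\theta(lm,s)=1-(1-\theta(m,s))/l\le1-(1-\tau)/l .$$
Note that in this case $Q$ is slack if $r\ge2$ or if some $s_i\ge1$.

$(ii)$ We have just seen that $Q$ is slack. Consider the Stein factorization of
$y^l$ on the cover of the slice. Every branch above $P$ dominates its base, so
it meets a fixed connected component of the preimage of the disk. This
component has at most $\sum_i|K:\langle I,g_i\rangle|$ points above $P$. The
sum is $1$ if $r=1$, and at most $N/\eps^2$ if $r\ge2$.

$(iii)$ It suffices to show that $K$ normalizes $\cA_L(\wt S)$. If $\tau=1$,
then $\cA_L(\wt S)=A^L$ with $I_{\wt Q}\subset A\subset D_{\wt Q}$, and Claim
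\ref{C3} applies. If $\tau<1$ and $r\le1$, then $K=C\subset D_{\wt S}$. If
$\tau<1$ and $r\ge2$, then $Q$ is slack, so the abelian group
$\cA_{L/M}(\wt S)$ lies in $D_{\wt Q}$. By Claim \ref{C3}, $K$ normalizes its
$M$-th power, which is $\cA_L(\wt S)$.
\end{proof}

We shall also use the following consequence of Grothendieck's connectedness
theorem \cite[XIII, 2.1]{Gr}.

$(**)$ {\it If the support of an effective $\Q$-Cartier divisor on a normal
variety is connected, then any two of its components are joined by a chain of
components in which neighbours meet in codimension two.}

\begin{proof}[Proof of Proposition \ref{P4}]
If the pair is klt, in particular if $k=0$, then $\cA_L(\wt Z)=I^L$ and all
assertions are clear. Assume that it is not klt and argue by induction on $k$.
We may take $(Z,\Theta)$ to be $\Q$-factorial and dlt. We prove $(i)$ and
$(ii)$ for $L$ divisible by $M^{2k-1}$.

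{\bf Step 1. Neighbouring divisors.}
On a $\Q$-factorial dlt model, the centre of an lc place is a stratum of
$\lfloor\Theta\rfloor$. Near its generic point the model is smooth and $\Theta$
is reduced with simple normal crossings. So the cover is toroidal there. The
inertia group of a stratum of the cover is abelian, being the inertia group of
a composite valuation, and it is the product of the groups $I_{\wt S}$ of the
boundary divisors through that stratum. Applying this to $Z$ and to each $S$,
we see that $\cA_L(\wt Z)$ is generated by the groups $\cA_L(\wt S)$ with
$\wt S$ above $\lfloor\Theta\rfloor$.

If two such divisors $\wt S$ and $\wt S'$ meet along a subvariety $\ov Q$ of
codimension two, then $\cA_L(\wt S)=\cA_L(\wt S')$. If they lie above the same
divisor, this is Claim \ref{C4}$(iii)$. Otherwise the cover is toroidal along
$\ov Q$. The two flags $(\wt S,\ov Q)$ and $(\wt S',\ov Q)$ then have the same
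inertia and decomposition groups and give the same cover of the same pair
$(Q,\Theta_Q)$. By induction, both groups are equal to $\cA_L(\ov Q)$.

{\bf Step 2. A Mori fibre space.}
Let $P$ be a component of $\Theta$ and let $\eta>0$ be small. The divisor
$K_Z+\Theta-\eta P\sim_\Q-\eta P$ is not pseudo-effective. By
\cite[Corollary 1.3.3]{BCHM}, its minimal model program with scaling ends with
a Mori fibre space $Z_1\to T$. The variety $Z_1$ is $\Q$-factorial, and $P$ is
not contracted and is ample over $T$. The pair $(Z_1,\Theta_1)$ is crepant to
$(Z,\Theta)$ and is dlt outside $P$.

Let $f:(Z_2,\Theta_2)\to(Z_1,\Theta_1)$ be a $\Q$-factorial dlt modification.
Since $Z_1$ is $\Q$-factorial, the exceptional locus of $f$ is a divisor, and
it lies in $\lfloor\Theta_2\rfloor$. Hence the preimage of any component of
$\lfloor\Theta_1\rfloor$ is a connected subset of $\lfloor\Theta_2\rfloor$.
Note also that a divisor on $Z_1$ disjoint from $P$ is finite over $T$. If
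there is such a divisor, it dominates $T$ and the general fibre is
$\mathbb P^1$.

{\bf Step 3. Conjugate divisors.}
Fix $\wt S$ above a component $S$ of $\lfloor\Theta\rfloor$, and apply Step 2
with $P=S$. We show that all divisors above $S$ have the same group $\cA_L$.
Let $\wt Z_1\to\wt T\to T$ be the Stein factorization.

Suppose that the general fibre has dimension at least two. The preimage of $S$
in $\wt Z_1$ is ample over $\wt T$, and all its components dominate $\wt T$.
So it is connected, and so is its preimage in $\wt Z_2$. Now apply $(**)$ and
Step 1 on $Z_2$.

Suppose that the general fibre is $\mathbb P^1$ and that $S$ has degree one on
it. The other points of $\Theta_1$ on the fibre have total coefficient $1$.
Apply Claim \ref{C3} to their monodromies. The group $K$ is the kernel of the
action of $D$ on $\wt T$. It is normal in $D$ and transitive on the divisors
above $S$. We can choose the loops so that $C=I_{\wt S}$. By induction,
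$\cA_L(\wt S)=A^L$ for an abelian group $A$ with $C\subset A\subset D$. Hence
$K$ normalizes $\cA_L(\wt S)$, as required.

Suppose finally that the general fibre is $\mathbb P^1$ and that $\Theta_1$
cuts out two reduced points on it. We allow these points to lie on $S$ or on
two different sections $S$ and $S'$. The cover of the fibre is cyclic and
totally ramified at both points. So above the horizontal part of $\Theta_1$
there is either one divisor, or two divisors $\wt S$ and $\wt S'$ which are
birational to $\wt T$. In the second case they have the same stabilizer in $D$,
and the birational map $\wt S\dashrightarrow\wt S'$ over $\wt T$ is
equivariant. On the geometric generic fibre we have
$\omega=(dx/x)^u\otimes\omega_0$, where $\omega_0$ comes from the base. As $u$
is even, the residues of $\omega$ at $x=0$ and $x=\infty$ agree. Hence the map
identifies the divisors above lc places, and $\cA_L(\wt S)=\cA_L(\wt S')$.

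{\bf Step 4. Proof of $(i)$ and $(ii)$.}
Components of $\lfloor\Theta_2\rfloor$ which meet do so in codimension two. By
Steps 1 and 3, all divisors above the connected component of
$\lfloor\Theta_2\rfloor$ containing $S$ have the same group $\cA_L$. Let
$\Sigma$ be another connected component. Then $f(\Sigma)$ is disjoint from $S$
and lies in the non-klt locus, so it meets a component $S'$ of
$\lfloor\Theta_1\rfloor$. By Step 2, $f^{-1}(S')\subset\Sigma$. Hence
$S'\cap S=\emptyset$ on $Z_1$, and we are in the last case of Step 3. So the
divisors above $\Sigma$ have the same group too. By Step 1, this group is
$\cA_L(\wt Z)$. This proves $(i)$.

Applying $(i)$ repeatedly until a klt pair is reached, we obtain $(ii)$. The
group $A$ is the inertia group of the resulting composite valuation.

{\bf Step 5. Proof of $(iii)$.}
Let $P$ be slack and let $L$ be divisible by $M^{2k}$. Put
$A'=\cA_{L/M}(\wt Z)$. This is an abelian normal subgroup of $D$, and
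$(A')^M=\cA_L(\wt Z)$. It suffices to find one divisor above $P$ whose
$A'$-orbit has at most $N/\eps^2$ elements. Apply Step 2 to $P$.

Suppose that on $Z_2$ the divisor $P$ meets a component $S$ of
$\lfloor\Theta_2\rfloor$, and let $Q$ be a component of $P\cap S$. Since the
pair is dlt, $Q$ is not an lc centre, so its coefficient in $\Theta_S$ is less
than $1$. By Claim \ref{C4}$(ii)$, $Q$ is slack. By $(i)$ and induction,
$A'=\cA_{L/M}(\wt S)\subset D_{\wt Q}$. Hence $A'$ permutes the divisors above
$P$ containing $\ov Q$, and there are at most $N/\eps^2$ of them.

Otherwise $P$ is disjoint from the non-klt locus of $(Z_1,\Theta_1)$. This
locus is then a non-empty union of components of $\lfloor\Theta_1\rfloor$. By
Step 2, the general fibre is $\mathbb P^1$ and carries a point of coefficient
$1$. Apply Claim \ref{C3} to the other points of the fibre. Since $P$ is slack,
case $(b)$ holds. As in Claim \ref{C4}$(ii)$, a connected component of the
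preimage of the fibre has at most $N/\eps^2$ points above $P$. So there are at
most $N/\eps^2$ divisors above $P$ altogether.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Suppose that the theorem is false. Then there is a sequence of germs $F_j$ with
$\deg F_j\to\infty$ whose monodromy groups $G_j$ are primitive and satisfy
neither $(i)$ nor $(ii)$. In particular, $\ov G_j=G_j$. Apply Propositions
\ref{P2} and \ref{P3}, and put
$$N=N(\delta,\lfloor1/\eps\rfloor),\qquad L=M^{2n},\qquad a=a_{E_j}(\C^n),$$
with $M$ as in Section 3. These numbers do not depend on $j$. We fix $j$ and
omit it from the notation. By Proposition \ref{P1}, the set
$\cT=\{g\in G:\varphi(g)\ge\delta\}$ satisfies the assumption of Section 3.

Let $\pi:Y'\to(\C^n,o)$ extract $E$, and let $\Theta'$ be the sum of $E$ and
the proper transform of $\Theta$. Then $K_{Y'}+\Theta'=\pi^*(K_{\C^n}+\Theta)$.
So adjunction gives a projective lc pair $(E,\Theta_E)$ with
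$K_E+\Theta_E\sim_\Q0$. Let $\wt X$ be the Galois closure of $F$, and let
$\wt Y'$ be the normalization of $Y'$ in the field of $\wt X$.

By conditions $(\alpha)$ and $(\beta)$, the monodromy around each prime divisor
of $Y'$ has a type, modulo the trivial group, whose weight is at most the
coefficient of the divisor in $\Theta'$. The pair $(Y',E)$ is plt. The proof of
Claim \ref{C4} is local along $Q$, so it applies without change to
$$Z=Y',\qquad S=E,\qquad D=G,\qquad I=1,\qquad k=n .$$
Thus $(E,\Theta_E)$ is admissible, and two divisors above $E$ which meet in
codimension two have the same group $\cA_L$.

The preimage of $E$ in $\wt Y'$ is the fibre of the proper bimeromorphic map
$\wt Y'\to\wt X$ over the unique point above $o$. Hence it is connected. By
$(**)$, the group $\cA=\cA_L(\wt E)$ is the same for all divisors $\wt E$ above
$E$. Therefore $\cA$ is normal in $G$. By Proposition \ref{P4}, it is abelian
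and generated by $n$ elements.

A non-trivial abelian normal subgroup of a primitive group is its socle. So if
$\cA\ne1$, then $G$ satisfies $(ii)$, contrary to our assumption. Hence
$\cA=1$. Since $\cA$ contains $I_{\wt E}^L$, the cyclic group $I_{\wt E}$ has
order at most $L$. Claim \ref{C2} now gives $\deg F_j\le(La)^n$ for all $j$, a
contradiction. \qed

\section{Proof of Theorem \ref{T2}}

A normal surface germ which is a finite image of a quotient singularity is a
quotient singularity \cite{Br}. If $F=F_2\circ F_1$, then the kernel of
$G_F\to G_{F_2}$ is a subdirect product of normal subgroups of $G_{F_1}$. So
each composition factor of $G_F$ is a composition factor of $G_{F_1}$ or of
$G_{F_2}$. It therefore suffices to consider primitive groups. For these, the
composition factors of the kernel of $G\to\ov G$ are cyclic or alternating.

\begin{claim}\label{C5}
Let $F_j:X_j\to Y_j$ be a sequence of germs of covers of two-dimensional
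quotient singularities with primitive monodromy groups $G_j$. Along a
subsequence, each $\ov G_j$ either is solvable, or has a normal subgroup $H_j$
of uniformly bounded order such that $\ov G_j/H_j$ is a quotient of a finite
subgroup of $\mathrm{GL}_2(\C)$.
\end{claim}

\begin{proof}
Apply Proposition \ref{P2} and omit the index $j$. Let $B_i$ be the components
of $\Delta$. If $B_i$ satisfies $(\beta)$, let $m_i$ be the integer appearing
there. Otherwise let $m_i$ be the order of $\ov g_i$. Put
$\Delta_0=\sum(1-1/m_i)B_i\le\Delta$.

Suppose that $(Y,\Delta_0)$ is klt. Then $Y=W/\Gamma$, where $W=(\C^2,o)$, the
group $\Gamma\subset\mathrm{GL}_2(\C)$ is finite, and $K_W$ is the pull-back of
$K_Y+\Delta_0$. (To construct $W$, pass to the smooth cover of $Y$, extract the
$m_i$-th roots of the equations of the preimages of the $B_i$, and take the
smooth cover of the resulting klt singularity. The map $W\to Y$ is Galois
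because $W\setminus\{o\}$ is simply connected.)

Let $B'\subset W$ be the reduced preimage of the components satisfying
$(\beta)$. The pair $(W,\eps B')$ is lc, so $\operatorname{mult}_oB'\le2/\eps$.
The pull-back to $W$ of the $\ov G$-cover of $Y$ is unramified outside $B'$.
Its monodromy group $H$ is normal in $\ov G$, and $\ov G/H$ is a quotient of
$\Gamma$. The group $\pi_1(W\setminus B')$ is generated by
$\operatorname{mult}_oB'$ simple loops around $B'$. Each of them is mapped to a
conjugate of some $\ov g_i^{\,m_i}$ with $\varphi(g_i^{m_i})\ge\delta$. By
Proposition \ref{P1}, $|H|\le N(\delta,\lfloor2/\eps\rfloor)$.

Suppose that $(Y,\Delta_0)$ is not klt. Since $(Y,\Delta)$ is lc, we have
$\Delta=\Delta_0$, and no component satisfies $(\beta)$. The $\ov G$-cover of
$Y$ is then an lc surface singularity which is not klt. An extension of $\ov G$
by a finite cyclic group acts faithfully on its index one cover, which is a
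simple elliptic singularity or a cusp \cite[Chapter 4]{KM}. In the first case
the group acts on the exceptional elliptic curve with cyclic kernel. In the
second case take an equivariant resolution whose exceptional curve is a cycle
of at least three smooth curves. The group acts on the dual graph through a
dihedral group. The kernel fixes a node and both branches through it, so it is
abelian. In both cases $\ov G$ is solvable.
\end{proof}

A finite subgroup of $\mathrm{GL}_2(\C)$ is solvable or is a central extension
of $\mathbb A_5$. By Claim \ref{C5}, the orders of the non-abelian composition
factors of the groups $\ov G_j$ cannot tend to infinity. This proves the first
assertion of the theorem.

Suppose that there is a sequence of non-solvable primitive affine groups
$G_j=\ov G_j$ whose degrees tend to infinity. A non-trivial normal subgroup of
a primitive group is transitive, so $H_j=1$ for large $j$. Then $G_j$ is a
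central extension of $\mathbb A_5$. A non-abelian primitive group has trivial
centre, so $G_j\simeq\mathbb A_5$, a contradiction. \qed

\section{Proof of Theorem \ref{T3}}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We consider involutions of
the form
\begin{equation}\label{refl}
s_i(\alpha)=\alpha+\alpha_ib_i,\qquad i=1,\dots,n,
\end{equation}
where $b_i\in\Z^n$ has $i$-th coordinate $-2$.

\begin{claim}\label{C6}
For $n\ge3$ the vectors $b_i$ can be chosen so that $s_1,\dots,s_n$ generate
$\mathrm{GL}_n(\Z)$.
\end{claim}

\begin{proof}
Let $r_{ij}$ send $e_i$ to $e_j-e_i$ and fix the other basis vectors. The group
generated by $r_{12}$ and the $n-1$ adjacent transpositions contains all
$r_{ij}$. The element $r_{12}r_{13}$ sends $e_1$ to $e_1+e_3-e_2$ and fixes the
other basis vectors. Its conjugate by $r_{23}$ is the elementary matrix
$e_1\mapsto e_1+e_2$. So the group is $\mathrm{GL}_n(\Z)$. The $n$ generators
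have the form \eqref{refl} in the coordinates
$\alpha_1,\ \alpha_1-\alpha_2,\ \dots,\ \alpha_{n-1}-\alpha_n$.
\end{proof}

Add multiples of $p$ to the coordinates of each $b_i$ other than the $i$-th, so
that they all become at least $3$. Let $W\subset\mathrm{GL}_n(\Z)$ be generated
by the new involutions $s_i$. Its image modulo $p$ is
$\mathrm{SL}_n^\pm(\F_p)$. Call $|\alpha|=\sum\alpha_i$ the {\it degree} of
$\alpha$. Since $|b_i|\ge1$, the map $s_i$ raises the degree of $\alpha$ if
$\alpha_i>0$ and lowers it if $\alpha_i<0$.

\begin{claim}\label{C7}
Let $\lambda\in\Z_{\ge0}^n$. Each element of $W\lambda$ is obtained from
$\lambda$ by a sequence of maps $s_i$, each of which raises the degree.
\end{claim}

\begin{proof}
Let $\alpha\neq\lambda$ be obtained in this way, with $s_i$ applied last. By
induction on the length of the sequence, $\alpha_j\ge-\alpha_i>0$ for all
$j\ne i$. So $s_j$ raises the degree of $\alpha$ for $j\ne i$, while
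$s_i\alpha$ is the previous element. Also, each $s_i$ either fixes $\lambda$ or
raises its degree. Hence the set of elements so obtained is $W$-invariant.
\end{proof}

Let $\Lambda=\{\alpha:|w\alpha|\ge0\text{ for all }w\in W\}$. This is a
$W$-invariant monoid, and it contains $\Z_{\ge0}^n$ by Claim \ref{C7}. An
element of least degree in an orbit lies in $\Z^n_{\ge0}$. So each orbit in
$\Lambda$ meets $\Z_{\ge0}^n$ exactly once, and $\Lambda$ has finitely many
elements of each degree. Hence the formal sums
$f=\sum_{\alpha\in\Lambda}c_\alpha x^\alpha$ form an integral domain
$\mathcal L$, on which $W$ acts. The invariants are the formal linear
combinations of the orbit sums
$$m_\lambda=\sum_{\alpha\in W\lambda}x^\alpha,\qquad\lambda\in\Z^n_{\ge0}.$$
Put $z_i=m_{e_i}$. The lowest term of $z_i$ is $x_i$, so the ring
$\C[[z_1,\dots,z_n]]$ embeds in $\mathcal L$. For $\rho>0$ put
$\|f\|_\rho=\sum|c_\alpha|\rho^{|\alpha|}$.

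\begin{claim}\label{C8}
If $f\in\mathcal L^W$ and $\|f\|_\rho<\infty$ for some $\rho>0$, then $f$ is a
convergent power series in $z_1,\dots,z_n$.
\end{claim}

\begin{proof}
We may assume that $\rho\le1/(4n)$. By Claim \ref{C7},
$$\rho^{|\lambda|}\le\|m_\lambda\|_\rho\le\rho^{|\lambda|}\sum_{k\ge0}(n\rho)^k
\le\tfrac43\rho^{|\lambda|}.$$
For $\lambda\ne0$ choose $i$ with $\lambda_i>0$. Then
$m_\lambda=z_im_{\lambda-e_i}-r_\lambda$, where $r_\lambda$ is invariant and
has non-negative coefficients. Therefore
$\|r_\lambda\|_\rho\le(\frac{16}9-1)\rho^{|\lambda|}=\frac79\rho^{|\lambda|}$.
By linearity, $f=c_0+\sum z_if_i+f'$ with invariant $f_i$ and $f'$, where $f'$
has no constant term and
$$\sum_i\|f_i\|_\rho\le\frac4{3\rho}\|f\|_\rho,\qquad
\|f'\|_\rho\le\frac79\|f\|_\rho .$$
Repeating this for $f'$ and summing the geometric series, we obtain
$f=c_0+\sum z_if_i$ with $\sum\|f_i\|_\rho\le(6/\rho)\|f\|_\rho$. Now apply
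this decomposition to the $f_i$, and so on. We get a power series in the $z_i$
whose coefficients in degree $k$ are at most $(6/\rho)^k\|f\|_\rho$ in absolute
value.
\end{proof}

Put $u_i=z_i(x_1^p,\dots,x_n^p)=m_{pe_i}$. By Claim \ref{C8},
$$u_i=F_i(z_1,\dots,z_n)=z_i^p+\text{terms of degree greater than }p$$
with convergent $F_i$. Thus $F=(F_1,\dots,F_n)$ is a germ of cover of degree
$p^n$, and $\C\{z\}=\C\{u\}[z_1,\dots,z_n]$.

It remains to compute $G_F$. Let $U\simeq\F_p^n$ be the group of $p$-torsion
points of $(\C^*)^n$. It acts on $\mathcal L$ by
$x^\alpha\mapsto\zeta^\alpha x^\alpha$, $\zeta\in U$, and is normalized by $W$.
The $p^n$ tuples $\zeta z=(\zeta z_1,\dots,\zeta z_n)$ are distinct, as their
lowest terms show. The group $U\rtimes W$ permutes them through its affine
action on $U$, that is, through
$$G=\F_p^n\rtimes\mathrm{SL}_n^\pm(\F_p).$$
Hence $G$ acts faithfully on the domain $\mathcal B\subset\mathcal L$ generated
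over $\C\{u\}$ by all the $\zeta z_i$.

By averaging, $\mathcal B^G$ is generated as a $\C\{u\}$-module by invariant
polynomials in the $\zeta z_i$. Such a polynomial is a $W$-invariant series in
$x_1^p,\dots,x_n^p$, and its norm is finite for small $\rho$. Since
$\Lambda\cap p\Z^n=p\Lambda$, Claim \ref{C8} shows that it lies in $\C\{u\}$.
Therefore $\mathcal B^G=\C\{u\}$. So the field of fractions of $\mathcal B$ is
Galois with group $G$ over that of $\C\{u\}$. It is generated by the conjugates
of $\C\{z\}$, so it is the Galois closure of $F$, and $G_F=G$. \qed

\begin{rem}
The construction also works for $n=2$, apart from Claim \ref{C6}. If $p\ge5$
and the off-diagonal coordinates of $b_1$ and $b_2$ equal $p+1$, it gives the
primitive group $\F_p^2\rtimes\mathbb S_3$. So the bound $m\le n$ in Theorem
\ref{T1} is sharp for $n=2$ as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCHM} C. Birkar, P. Cascini, C.D. Hacon, J. McKernan: {\it Existence
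of minimal models for varieties of log general type,} J. Amer. Math. Soc.,
{\bf 23} (2010), 405--468.

\bibitem{Bo} J.P. Bowman: {\it Iterated monodromy groups of Chebyshev-like maps
on $\C^n$,} arXiv:2106.03628.

\bibitem{BFMS} L. Braun, S. Filipazzi, J. Moraga, R. Svaldi: {\it The Jordan
property for local fundamental groups,} Geom. Topol., {\bf 26} (2022),
283--319.

\bibitem{Br} E. Brieskorn: {\it Rationale Singularit\"aten komplexer
Fl\"achen,} Invent. Math., {\bf 4} (1968), 336--358.

\bibitem{dFEM} T. de Fernex, L. Ein, M. Musta\c{t}\u{a}: {\it Shokurov's ACC
conjecture for log canonical thresholds on smooth varieties,} Duke Math. J.,
{\bf 152} (2010), 93--114.

\bibitem{FM} D. Frohardt, K. Magaard: {\it Composition factors of monodromy
groups,} Ann. of Math., {\bf 154} (2001), 327--345.

\bibitem{Fu} O. Fujino: {\it ACC for log canonical thresholds for complex
analytic spaces,} arXiv:2208.11872.

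\bibitem{FG} O. Fujino, Y. Gongyo: {\it On canonical bundle formulas and
subadjunctions,} Michigan Math. J., {\bf 61} (2012), 255--264.

\bibitem{Gl} D. Gluck: {\it Sharper character value estimates for groups of Lie
type,} J. Algebra, {\bf 174} (1995), 229--266.

\bibitem{Gr} A. Grothendieck: {\it Cohomologie locale des faisceaux coh\'erents
et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2),} North-Holland, 1968.

\bibitem{GT} R.M. Guralnick, J.G. Thompson: {\it Finite groups of genus zero,}
J. Algebra, {\bf 131} (1990), 303--341.

\bibitem{HMX} C.D. Hacon, J. McKernan, C. Xu: {\it ACC for log canonical
thresholds,} Ann. of Math., {\bf 180} (2014), 523--571.

\bibitem{HW} M.E. Hoffman, W.D. Withers: {\it Generalized Chebyshev polynomials
associated with affine Weyl groups,} Trans. Amer. Math. Soc., {\bf 308} (1988),
91--104.

\bibitem{Ka} M. Kawakita: {\it On equivalent conjectures for minimal log
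discrepancies on smooth threefolds,} arXiv:1803.02539.

\bibitem{Ko} J. Koll\'ar: {\it Singularities of the minimal model program,}
Cambridge Univ. Press, 2013.

\bibitem{KM} J. Koll\'ar, S. Mori: {\it Birational geometry of algebraic
varieties,} Cambridge Univ. Press, 1998.

\bibitem{KX} J. Koll\'ar, C. Xu: {\it The dual complex of Calabi--Yau pairs,}
Invent. Math., {\bf 205} (2016), 527--557.

\bibitem{Ku1} Vik.S. Kulikov: {\it On germs of finite morphisms of smooth
surfaces,} Proc. Steklov Inst. Math., {\bf 307} (2019); arXiv:1812.03287.

\bibitem{Ku2} Vik.S. Kulikov: {\it On rigid germs of finite morphisms of smooth
surfaces,} arXiv:1911.10848.

\bibitem{Ku3} Vik.S. Kulikov: {\it Rigid germs of finite morphisms of smooth
surfaces and rational Belyi pairs,} arXiv:2008.05183.

\bibitem{LST} M. Larsen, A. Shalev, P.H. Tiep: {\it The Waring problem for
finite simple groups,} Ann. of Math., {\bf 174} (2011), 1885--1950.

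\bibitem{LX} C. Li, C. Xu: {\it Stability of valuations and Koll\'ar
components,} J. Eur. Math. Soc., {\bf 22} (2020), 2573--2627.

\bibitem{Lo} E. Looijenga: {\it Invariant theory for generalized root systems,}
Invent. Math., {\bf 61} (1980), 1--32.

\bibitem{Mu} P. M\"uller: {\it Primitive monodromy groups of polynomials,}
Contemp. Math., {\bf 186} (1995), 385--401.

\bibitem{NZ} D. Neftin, M.E. Zieve: {\it Monodromy groups of indecomposable
coverings of bounded genus,} arXiv:2403.17167.

\end{thebibliography}
\end{document}
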